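\documentclass[aip,jcp,preprint]{revtex4-1}
\usepackage{amssymb,amsmath}
\DeclareMathOperator\artanh{artanh}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Or}{\mathcal{O}}

\begin{document}

\title{Dispersion in periodic channels with discontinuous profiles to all orders in the aspect ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steps and thin perforated walls slow down Brownian particles in a periodic channel. For symmetric two-dimensional channels, their effect on the effective diffusivity is known at first order in the ratio $\varepsilon$ of width to period. Here we derive the expansion to all orders, in any dimension and without any symmetry assumption. It contains only integer powers of $\varepsilon$, the discontinuities contribute additively at every order, and the error remains controlled when the openings shrink. For symmetric two-dimensional channels we obtain an explicit formula whose relative error is $\Or(\varepsilon^4)$, instead of $\Or(\varepsilon^2)$. If the profile is piecewise linear, the whole series is summed in terms of hypergeometric functions, with an explicit and exponentially small error bound that also holds at finite $\varepsilon$. These results determine how effective trapping rates depend on the slope and curvature of the walls.
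\end{abstract}

\maketitle

\section*{Introduction}

Diffusion along a channel of varying width is a basic model of transport in pores, biological channels and microfluidic devices \cite{burada,book}. When the width $a$ is small compared with the period $L$, the Fick-Jacobs (FJ) approximation \cite{jacobs,lifson} gives the effective diffusivity $D_e$ in terms of the microscopic diffusivity $D_0$ and of the channel profile. For smooth profiles, the corrections form a series in $\varepsilon^2$, where $\varepsilon=a/L$, and several of its terms are known \cite{zwanzig,kp06,dorfman}.

Much less is known for discontinuous profiles. These were first described through local trapping rates \cite{bbz,kp10}. Mangeat, Gu\'erin and Dean \cite{mgd} then showed by matched asymptotics that, in a symmetric two-dimensional channel of radius $R(x)$,
\begin{align}
D_e=\frac{D_0}{\langle R\rangle\langle R^{-1}\rangle}\left(1-\sum_i\frac{\mu_{i,0}}{L\langle R^{-1}\rangle}+\Or(\varepsilon^2)\right).\label{MGD}
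\end{align}
The brackets denote averages over a period, the sum runs over the discontinuities, and the $\mu_{i,0}$ were computed for steps, thin walls and their combination. Later studies dealt with strips of alternating width \cite{dagdug}, cylinders with a partition or a step \cite{skvortsov,martin}, and perforated membranes \cite{brennan}. Complete expansions have also been justified for thin domains made of straight rods \cite{melnyk}. In these geometries the side walls are parallel to the axis, so that the coupling of a discontinuity to their slope and curvature is absent. To our knowledge, this coupling has not been calculated, and Eq.~(\ref{MGD}) is still the most accurate formula for a general discontinuous profile.

In this paper we go beyond Eq.~(\ref{MGD}) in three steps. First, consider a piecewise smooth channel in any dimension $d\ge2$, with no symmetry, whose cross-section has area $a^{d-1}S(x)$. We show that for every $N$
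\begin{align}
\frac{D_0}{\langle S\rangle D_e}=\langle S^{-1}\rangle+\sum_{k=1}^N\varepsilon^k\Big(\langle\rho_k\rangle+\sum_i\mu_{i,k-1}\Big)+\Or(Q\varepsilon^{N+1}),\qquad Q=1+\sum_i\mu_{i,0}.\label{All}
\end{align}
The $\rho_k(x)$ are the coefficients for a smooth channel and vanish for odd $k$. The $\mu_{i,k}$ depend only on the local geometry of the $i$th discontinuity. Although the current is singular at the edges of the openings, there are no logarithms or fractional powers of $\varepsilon$. Moreover, \emph{the constant in the error term does not depend on the openings}.

Second, we evaluate the expansion for symmetric two-dimensional channels. We write
\begin{align}
D_e=\frac{D_0L}{\langle R\rangle\Res},\qquad r(x)=\frac{R'}{R\arctan R'},\label{defr}
\end{align}
with $r=1/R$ where $R'=0$. Let the subscripts $-$ and $+$ denote limits on the left and on the right of a discontinuity. At fixed reduced geometry,
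\begin{align}
\Res=\int_0^Lr\,dx+\sum_i\Big[\lambda-\frac{R'_+-R'_-}{3}-\frac12\sum_\pm R_\pm R''_\pm I_2^\pm\Big]_i+\Or(\varepsilon^3).\label{Fourth}
\end{align}
Here $\lambda$ is the function of the radii and slopes given in Eq.~(\ref{lambda}), and the $I_m^\pm$ are the integrals (\ref{Im}) of elementary functions. Since $\Res$ is of order $1/\varepsilon$, this gives $D_e$ \emph{with a relative error $\Or(\varepsilon^4)$}. In particular, the order that follows Eq.~(\ref{MGD}) is contained in
\begin{align}
\Res=\int_0^L\frac{dx}{R}\Big(1+\frac{R'^2}{3}\Big)+\sum_i\big[\mu_0+R'_-I_1^--R'_+I_1^+\big]_i+\Or(\varepsilon^2).\label{Second}
\end{align}
For a step whose radii are in the ratio $\nu=\tanh\beta<1$, the coefficients on the narrow and wide sides are
\begin{align}
I_1^{\rm n}=\frac{4(1-\nu^2)}{\pi^2\nu}\Big(J-\frac{\beta^2}{2\nu}\Big),\qquad
I_1^{\rm w}=-\frac{4(1-\nu^2)}{\pi^2\nu}\Big(J-\frac{\nu\beta^2}{2}\Big),\label{Istep}
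\end{align}
where $J=\beta^2/2+\pi^2/24+\frac12\mathrm{Li}_2(-e^{-2\beta})$. For a thin wall that leaves a fraction $\nu$ of the width open, we find on both sides
\begin{align}
I_1=-\frac{2}{\pi^2}\cot\frac{\pi\nu}{2}\sum_{k\ge1}\frac{\sin k\pi(1-\nu)}{k^2},\qquad I_2=-\frac{\nu(1-\nu^2)}{3}\cot\frac{\pi\nu}{2}.\label{Iwall}
\end{align}

Third, we sum the series for piecewise linear profiles. Let the $j$th piece have slope $\tan\theta_j$, and set $\ell_j=\int_jr\,dx+(\ln\cos\theta_j)/|\theta_j|$, the last term being zero if $\theta_j=0$. Whenever all the $\ell_j$ are positive,
\begin{align}
\Big|\Res-\int_0^Lr\,dx-\sum_i\lambda_i\Big|\le\frac{7\pi}{3}\sum_j\frac{1}{e^{\pi\ell_j}-1}.\label{Poly}
\end{align}
This inequality does not assume small slopes and holds for all openings. Its right-hand side is exponentially small in $1/\varepsilon$.

Our tools are classical: energy decay estimates of Saint-Venant type \cite{horgan}, Hadamard's variation of the domain \cite{garabedian}, and the Schwarz-Christoffel map \cite{driscoll}, used for horizontal walls in Refs.~\onlinecite{kp10,mgd}. The idea of cutting a long plane conductor into parts, with an exponentially small error, comes from the theory of conformal modules \cite{gaier,papa}.

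Section \ref{Formalism} relates $D_e$ to a resistance. We derive Eq.~(\ref{All}) in Section \ref{Orders} and the two-dimensional formulas in Section \ref{Plane}. Section \ref{Compare} compares them with earlier results, and Section \ref{Rates} translates them into trapping rates.

\section{General formalism: the resistance of one period}\label{Formalism}

We choose units in which $L=D_0=1$, and then stretch all lengths by $1/\varepsilon$. The coordinates become $s=x/\varepsilon$ and $y\in\mathbb{R}^{d-1}$, and the section $\omega(x)$ has area $S(x)$. Finitely many discontinuities divide the period into pieces. On each piece, $\omega(x)$ is the image of a bounded connected domain with smooth boundary under diffeomorphisms that depend smoothly on $x$, up to and slightly beyond the ends. At a discontinuity, the sections $\omega_-$ and $\omega_+$ communicate through an opening, which may be any nonempty open subset of $\omega_-\cap\omega_+$. All walls are reflecting. Steps, thin walls and kinks (jumps of the slope alone) are special cases. The positive constants $C$ and $c$ may depend on the pieces and on the order of expansion, but not on $\varepsilon$ or on the openings.

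We start from the exact formula \cite{brenner,guerin,mgd} which states that $D_e$ is the volume average of $\partial_s\varphi$, where $\varphi$ is harmonic, obeys Neumann conditions on the walls, and is such that $\varphi-s$ is periodic. We call \emph{current} a divergence-free field tangent to the walls, and \emph{steady current} a current of unit flux which is a gradient. Rescaling $\nabla\varphi$ to unit flux gives a periodic steady current $j$. The increase $\Res$ of its potential over a period equals its dissipation, so that
\begin{align}
D_e=\frac{1}{\varepsilon\langle S\rangle\Res},\qquad \Res=\int_0^{1/\varepsilon}E(s)\,ds,\qquad E=\int_\omega|j|^2dy.\label{DeRes}
\end{align}
With $\mathbf e$ the axial unit vector, the unit flux condition implies
\begin{align}
E=\frac1S+\int_\omega\Big|j-\frac{\mathbf e}{S}\Big|^2dy.\label{Esplit}
\end{align}

The errors in Section \ref{Orders} are controlled by one estimate, proved in Appendix \ref{AppDecay}. Let $M$ be a field of symmetric matrices, bounded and uniformly positive. Let $u$ be a current of zero flux such that $Mu-g$ is a gradient in a window $W=\{|s-s_0|<T\}$, with $T\ge1$. Then
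\begin{align}
\|u\|_{s_0}\le C\|e^{-\gamma|s-s_0|}g\|_W+Ce^{-\gamma T}\|u\|_W,\label{Decay}
\end{align}
where $\|\cdot\|_{s_0}$ and $\|\cdot\|_W$ are the $L^2$ norms on $|s-s_0|<1$ and on $W$. The rate $\gamma>0$ is also independent of $\varepsilon$ and of the openings. With $\bar s=1+|s|$, there are two consequences.

(a) If $\|g\|_s\le K\bar s^{\,m}$ in an infinite channel, there is a unique current $u$ of zero flux and polynomial growth such that $Mu-g$ is a gradient. It obeys $\|u\|_s\le CK\bar s^{\,m}$.

(b) If two channels coincide in $W$, their steady currents obey $\|j-\tilde j\|_{s_0}\le Ce^{-\gamma T}(\|j\|_W+\|\tilde j\|_W)$.

\section{Dispersion in slowly varying channels to all orders}\label{Orders}

\subsection{The current far from a discontinuity}\label{Far}

We prolong each piece into an infinite smooth channel whose section is constant for large $|x|$. We fix a position $x$ and take it as the origin of $s$. The prolonged piece is the image of the cylinder of section $\omega(x)$ under a map
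\begin{align}
F(s,y)=(s,\Psi(\varepsilon s,y)),\qquad\Psi(0,y)=y,\label{Map}
\end{align}
where $\Psi$ is smooth and independent of $\varepsilon$. The transformation $\hat j=(\det DF)\,DF^{-1}(j\circ F)$ sends currents to currents of the same flux in the cylinder. The field $j$ is a gradient if and only if $M\hat j$ is one, and
\begin{align}
E=\int\hat j\cdot M\hat j\,dy,\qquad M=\frac{DF^TDF}{\det DF}=1+\sum_{k=1}^N\varepsilon^kM_k+\Or\big((\varepsilon\bar s)^{N+1}\big).\label{M}
\end{align}
The last equality is Taylor's formula, and $|M_k|\le C\bar s^{\,k}$.

Let $j_0=\mathbf e/S$ be the steady current at $\varepsilon=0$, and $K=\sup_s\|j_0\|_s$. Property (a) with $g=(1-M)j_0$ provides $\hat j=j_0+u$, with $\|\hat j\|_s\le CK$. It also defines, one after the other, currents $j_k$ of zero flux such that
\begin{align}
j_k+\sum_{l=1}^kM_lj_{k-l}\ \text{ is a gradient},\qquad\|j_k\|_s\le CK\bar s^{\,k}.\label{Rec}
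\end{align}
For the remainder $u=\hat j-\sum_{k=0}^N\varepsilon^kj_k$, the field $Mu-g$ is then a gradient, with $M_0=1$ and
\begin{align}
g=-\sum_{k=0}^N\varepsilon^k\Big(M-\sum_{l=0}^{N-k}\varepsilon^lM_l\Big)j_k.
\end{align}
Hence (a) gives $\|u\|_s\le CK(\varepsilon\bar s)^{N+1}$, and
\begin{align}
\int_{s-1}^{s+1}\Big|E-\sum_{k=0}^N\varepsilon^kE_k\Big|ds'\le CK^2(\varepsilon\bar s)^{N+1},\qquad E_k=\sum_{l+m+n=k}\int j_l\cdot M_mj_n\,dy.\label{Eexp}
\end{align}
For $\varepsilon\bar s\le1$ this follows by multiplying the expansions. For $\varepsilon\bar s>1$, each term separately obeys the bound.

In a prolonged piece, $M$ is smooth in $s$. Applying (a) to difference quotients in $s$ gives the same bounds for $\partial_sj_k$ and $\partial_su$. The expansion of $E$ therefore holds pointwise at $s=0$, uniformly in $x$:
\begin{align}
E=\frac1{S(x)}+\sum_{k=1}^N\varepsilon^k\rho_k(x)+\Or(\varepsilon^{N+1}),\qquad\rho_k(x)=E_k(0).\label{Bulk}
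\end{align}
The argument is equally valid for negative $\varepsilon$. Changing the sign of $\varepsilon$ reflects the channel about $s=0$ and leaves $E(0)$ unchanged, so the odd coefficients vanish. The familiar term $\rho_2$ is recovered in Appendix \ref{AppRho}.

\subsection{The current near a discontinuity}

We isolate a discontinuity by cutting the two adjacent prolonged pieces at $s=0$ and joining them through the opening. On each side we use a map (\ref{Map}). Both maps reduce to the identity at $s=0$. Together they straighten the isolated discontinuity into a \emph{flat junction}, made of two half-cylinders joined by the same opening. This domain does not depend on $\varepsilon$. Since only $L^2$ norms were used to reach Eq.~(\ref{Eexp}), its edges need no special treatment.

Let $j_0$ now be the steady current of the flat junction. It is obtained by correcting, with (a), any current of unit flux equal to $\mathbf e/S_\pm$ for $\pm s>1$. By (b), it tends exponentially to $\mathbf e/S_\pm$. We set
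\begin{align}
\mu_0=\int\Big|j_0-\frac{\mathbf e}{S_\pm}\Big|^2ds\,dy,
\end{align}
where $\pm$ is the sign of $s$. Then Eqs.~(\ref{M})--(\ref{Eexp}) hold unchanged, with $K^2\le C(1+\mu_0)\le CQ$.

Let a superscript $\pm$ label the quantities of the two prolonged pieces. We define the excess resistance of the discontinuity, and its coefficients, by
\begin{align}
\mu(\varepsilon)=\int_{-\infty}^\infty(E-E^\pm)\,ds,\qquad\mu_k=\int_{-\infty}^\infty(E_k-E_k^\pm)\,ds.\label{Defmu}
\end{align}
Property (b) with $T=|s|$ gives $\|j-j^\pm\|_s\le C\sqrt Q\,e^{-c|s|}$. The same bound holds for $j_k-j_k^\pm$. Indeed, these differences satisfy the recursion (\ref{Rec}) in each half-cylinder, so the bound follows by induction on $k$ from Eq.~(\ref{Decay}) with $T=|s|/2$.

The range $|s|>\varepsilon^{-1/2}$ thus contributes $\Or(Qe^{-c/\sqrt\varepsilon})$ to the integrals (\ref{Defmu}). In the remaining range, Eq.~(\ref{Eexp}) at order $2N+2$ leaves an integrated error $\Or(Q\varepsilon^{N+1})$. Since $|\mu_k|\le CQ$, we obtain
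\begin{align}
\mu(\varepsilon)=\sum_{k=0}^N\varepsilon^k\mu_k+\Or(Q\varepsilon^{N+1}).\label{Muexp}
\end{align}
By construction, $\mu_k$ involves only the flat junction and the first $k$ axial derivatives of the wall shape on both sides.

\subsection{Expansion of the effective diffusivity}\label{Sum}

We cut the periodic channel at the middle of each piece. Every point of the part that contains the $i$th discontinuity is the center of a window, with $T=c/\varepsilon$, in which the periodic channel coincides with the isolated discontinuity. By (b), the two steady currents differ there by at most $Ce^{-c/\varepsilon}(\Res+Q)^{1/2}$ in the norm $\|\cdot\|_s$. Adding the dissipations of all parts gives
\begin{align}
\Res=\sum_{\rm pieces}\int E\,ds+\sum_i\mu_i(\varepsilon)+\Or\big((\Res+Q)e^{-c/\varepsilon}\big),\label{Add}
\end{align}
where each integral runs over one piece and involves the dissipation of its prolongation. The two sums are $\Or(Q/\varepsilon)$. For small $\varepsilon$, the same is therefore true of $\Res$, and the error is $\Or(Qe^{-c/\varepsilon})$ with a smaller $c$. Inserting Eqs.~(\ref{Bulk}), (\ref{Muexp}) and (\ref{Add}) into Eq.~(\ref{DeRes}) proves Eq.~(\ref{All}).

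For $N=1$ we find, \emph{uniformly in the openings},
\begin{align}
D_e=\frac{D_0\,[1+\Or(\varepsilon)]}{\langle S\rangle\big(\langle S^{-1}\rangle+\varepsilon\sum_i\mu_{i,0}\big)}.
\end{align}
Unlike Eq.~(\ref{MGD}), this remains valid when $\varepsilon\mu_{i,0}$ is large. For slender channels, it connects the FJ regime to the narrow escape regime \cite{epl}.

\subsection{Effect of the slope and curvature of the walls}

Some coefficients can be found without solving Eq.~(\ref{Rec}). Consider two discontinuities with the same flat junction, whose maps satisfy $F-\tilde F=\varepsilon^mV+\Or(\varepsilon^{m+1})$, with $m\ge1$ and $V=(0,s^mb_\pm(y))$. Their $M_k$ and $j_k$ agree for $k<m$, and
\begin{align}
E_m-\tilde E_m=\int\big[2j_0\cdot(j_m-\tilde j_m)+j_0\cdot(DV+DV^T-\nabla\cdot V)j_0\big]dy.\label{Ediff}
\end{align}

The first term integrates to zero over $s$. To see this, write $j_0=\nabla\varphi_0$ and integrate by parts. The distant sections do not contribute, because $j_m-\tilde j_m$ has zero flux and the transverse variation of $\varphi_0$ decays exponentially.

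Since $j_0$ has neither divergence nor curl, the second term is the divergence of $2(j_0\cdot V)j_0-|j_0|^2V$. We integrate it over $\delta<|s|<T$. The side walls contribute $-|j_0|^2V\cdot n$, where $n$ is the outward normal. As $V$ is transverse, the sections $|s|=T$ contribute nothing when $T\to\infty$. The sections $|s|=\delta$ contribute at most $C\delta[E_0(\delta)+E_0(-\delta)]$, which tends to zero along a sequence of values of $\delta$ because $E_0$ is locally integrable.

For the prolonged pieces, Eq.~(\ref{Ediff}) reduces to $-S_\pm^{-2}\int\nabla\cdot V\,dy$. Subtracting this, we obtain the Hadamard-type formula
\begin{align}
\mu_m-\tilde\mu_m=-\int_{\text{side walls}}s^m\,(b_\pm\cdot n)\big(|j_0|^2-S_\pm^{-2}\big)\,dA.\label{Had}
\end{align}
Taking $m=1$ and $\tilde F$ equal to the identity gives $\mu_1$ in any dimension, $b_\pm\cdot n$ being the reduced slope of the wall. For a thin partition in an otherwise smooth channel the integrand is odd in $s$, so that $\mu_1=0$.

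\section{Explicit formulas in two dimensions}\label{Plane}

By symmetry we consider the half-channel $0<y<R(x)$, for which $S=R/\varepsilon$. Resistances in the plane do not depend on the unit of length, so we return to unstretched coordinates. Equation (\ref{DeRes}) then takes the form (\ref{defr}). A discontinuity has radii $R_\pm$ and an opening of radius $R_0\le\min(R_-,R_+)$.

\subsection{A discontinuity between straight walls}

A straight wall of slope $\tan\theta$ and the axis bound a wedge, which carries a radial steady current. Its complex potential $\xi+i\eta$ maps the wedge onto the strip $0<\eta<1$. Both $d\xi/dx$ along the wall and the dissipation per unit length equal $\tan\theta/(\theta R)=r$.

We now join two wedges at $x=0$, each continued to infinity or to its apex, and set $\alpha_\pm=\pm\arctan(R'_\pm)/\pi$. The complex potential $w=\varphi+i\psi$ maps this domain onto $0<\psi<1$. Its inverse $z=x+iy$ is given by the Schwarz-Christoffel formula
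\begin{align}
\frac{dz}{dw}=\sqrt q\,\big(p_-e^{-\pi w/2}+p_+e^{\pi w/2}\big)\prod_\pm\big(1+qe^{\pm\pi w}\big)^{\alpha_\pm-1/2},\label{SC}
\end{align}
with $p_\pm>0$, $0<q\le1$ and $q\le p_+/p_-\le1/q$. We define $\lambda$ as the potential difference between two points of the wall, minus $\int r\,dx$ between them, in the limit where the points recede to the two ends. In Appendix \ref{AppSC} we find
\begin{align}
\lambda=-\frac2\pi\ln q+\sum_\pm\frac{\ln h_\pm}{\pi\alpha_\pm},\label{lambda}
\end{align}
where, for $q<1$,
\begin{align}
h_\pm=\frac{\Gamma(1-\alpha_\pm)\Gamma(\frac12+\alpha_\pm)}{\sqrt\pi}\Big[&{}_2F_1\big(-\alpha_\pm,\tfrac12-\alpha_\mp;\tfrac12;q^2\big)\nonumber\\
&+2\alpha_\pm q\frac{p_\mp}{p_\pm}\,{}_2F_1\big(1-\alpha_\pm,\tfrac12-\alpha_\mp;\tfrac32;q^2\big)\Big].\label{h}
\end{align}
The three parameters are fixed by the three radii:
\begin{align}
R_\pm&=p_\pm h_\pm\frac{\sin\pi\alpha_\pm}{\pi\alpha_\pm},\label{Radii}\\
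R_+-R_0&=\frac1\pi\int_1^{p_+/(qp_-)}\frac{p_+-qp_-t}{t^{1+\alpha_+}}(t-1)^{\alpha_+-\frac12}(1-q^2t)^{\alpha_--\frac12}dt.\label{Open}
\end{align}
Values at $\alpha_\pm=0$ are understood as limits.

For a step with $R_0=R_+$, we have $p_+=qp_-$, and the ratio of Eqs.~(\ref{Radii}) is a single equation for $q$. For a kink, $q=1$, $p_+=p_-$, and
\begin{align}
h_\pm=\frac{\Gamma(1-\alpha_\pm)\Gamma(1+\alpha_++\alpha_-)}{\Gamma(1+\alpha_\mp)}.\label{hkink}
\end{align}

We also need the approach to radial flow. Let $\xi=0$ be an arc to the right of which the domain is a pure wedge. There $\psi-\eta$ is harmonic, bounded, and zero at $\eta=0,1$, so that
\begin{align}
w=\xi+i\eta+\text{const}+\sum_{k\ge1}A_ke^{-k\pi(\xi+i\eta)},\qquad\sum_kA_k^2\le\frac76,\label{Modes}
\end{align}
with real coefficients. The inequality follows from Parseval's identity at $\xi=0$. Indeed, $0\le\psi\le1$ implies $|\psi-\eta|\le\max(\eta,1-\eta)$, and the square of this bound has integral $7/12$. The same holds on the left, with modes $B_ke^{k\pi(\xi+i\eta)}$.

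\subsection{Channels with curved walls}

We compare a given discontinuity with the one obtained by replacing its side walls by their tangents in a fixed neighborhood of $x=0$. Let $\tilde\mu$ be the excess resistance of the latter. By the argument of Section \ref{Sum}, $\tilde\mu$ can be computed, up to $\Or(e^{-c/\varepsilon})$, from the flow (\ref{SC}) and the radial flows between two fixed sections $x=\pm x_0$.

At these sections the flow is radial up to exponentially small terms, by Eq.~(\ref{Modes}). The dissipation between the two \emph{arcs} through the wall points at $\pm x_0$ is therefore $\lambda+\int r\,dx$. To pass from the arcs to the sections, we subtract on each side the signed dissipation in a circular segment. With $\theta=\pi\alpha_\pm$, it equals
\begin{align}
\frac1{\theta^2}\int_0^\theta\ln\frac{\cos t}{\cos\theta}\,dt=\frac\theta3+\Or(\theta^3).
\end{align}
It follows that
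\begin{align}
\tilde\mu=\lambda-\frac{R'_+-R'_-}{3}+\Or(\varepsilon^3).\label{mutilde}
\end{align}

Next, on the side $\pm$ of the flat junction, let $U/R_\pm$ be the current along the wall at $|x|=R_\pm\sigma$, and define $I_m^\pm=\int_0^\infty\sigma^m(U^2-1)d\sigma$. We apply Eq.~(\ref{Had}) with $m=1$ relative to the flat junction, and with $m=2$ relative to the tangent walls. This gives
\begin{align}
\varepsilon\mu_1=R'_-I_1^--R'_+I_1^+,\qquad\mu=\tilde\mu-\frac12\sum_\pm R_\pm R''_\pm I_2^\pm+\Or(\varepsilon^3).\label{mu12}
\end{align}
By Eq.~(\ref{Bulk}) and Appendix \ref{AppRho}, the pieces contribute $\int(1+R'^2/3)\,dx/R+\Or(\varepsilon^3)$ to $\Res$, which is also $\int r\,dx+\Or(\varepsilon^3)$. Equations (\ref{Add}), (\ref{mutilde}) and (\ref{mu12}) now give Eqs.~(\ref{Fourth}) and (\ref{Second}).

The $I_m^\pm$ are calculated in Appendix \ref{AppI}. Let $q$ take its value for horizontal walls, and let $f=R_\mp/R_\pm$. Then
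\begin{align}
I_m^\pm=\Big(\frac2\pi\Big)^{m+1}\int_0^1(\artanh\tau-f\artanh q\tau)^m\left[\frac{q(f-1/f)}{1-q^2\tau^2}-\frac{(1-q/f)(1-qf)}{1-qf+q(f-q)\tau^2}\right]d\tau.\label{Im}
\end{align}
For a kink, $U=1$ and $I_m^\pm=0$. Expanding the Gamma functions in Eq.~(\ref{hkink}), the bracket in Eq.~(\ref{Fourth}) becomes $-\zeta(3)(R'_+-R'_-)^2/\pi^3+\Or(\varepsilon^3)$, where $\zeta$ is Riemann's function. A kink thus raises $D_e$ above the smooth-channel prediction, at order $\varepsilon^3$.

\subsection{Piecewise linear channels}

We now prove Eq.~(\ref{Poly}), without assuming that $\varepsilon$ is small. In each piece, we draw the arc of constant $\xi$ through the wall point at the narrow end, and the arc tangent to the section at the wide end. The region between them is a rectangle $0<\xi<\ell_j$, $0<\eta<1$. (A horizontal piece is itself such a rectangle.) Removing these rectangles leaves a core around each discontinuity, in which we use the solution (\ref{SC}).

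Let $\Delta_i$ be the difference between the $\eta$-averages of $\varphi$ on the two arcs bounding the $i$th core. By the definition of $\lambda$,
\begin{align}
\Res_*\equiv\int_0^Lr\,dx+\sum_i\lambda_i=\sum_i\Delta_i+\sum_j\ell_j.
\end{align}
Between remote arcs, the dissipation of the flow (\ref{SC}) equals the potential difference. The modes of Eq.~(\ref{Modes}) are orthogonal to each other and to the radial flow. The dissipation in the core is therefore
\begin{align}
\Delta_i-\frac\pi2\sum_kk(A_k^2+B_k^2).\label{Core}
\end{align}

We build a trial potential by extending $\varphi$ into each rectangle as $\xi+\text{const}$ plus a harmonic cosine series that matches the two adjacent cores. After adjusting the constants, it is continuous and increases by $\Res_*$ per period. In the same way we extend $\psi$ as $\eta$ plus a harmonic sine series. This is the stream function of a periodic trial current of unit flux.

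In a rectangle of length $\ell$, a harmonic mode with end amplitudes $A$ and $\pm B$ dissipates
\begin{align}
\frac{k\pi}2\left[(A^2+B^2)\coth k\pi\ell\mp\frac{2AB}{\sinh k\pi\ell}\right]\le\frac{k\pi}2(A^2+B^2)\left[1+\frac{2}{e^{k\pi\ell}-1}\right].
\end{align}
When summed over a period, the first term on the right cancels the mode terms of Eq.~(\ref{Core}). For the second we use $k/(e^{k\pi\ell}-1)\le1/(e^{\pi\ell}-1)$ and the bound (\ref{Modes}) at both ends. Each trial field thus dissipates at most $\Res_*+\delta$, where $\delta$ is the right-hand side of Eq.~(\ref{Poly}).

The true current $j$ minimizes the dissipation at unit flux, so $\Res\le\Res_*+\delta$. For the trial potential, $\int j\cdot\nabla\varphi=\Res_*$ over a period, and hence
\begin{align}
0\le\int|j-\nabla\varphi|^2\le\Res-2\Res_*+(\Res_*+\delta).
\end{align}
Thus $\Res\ge\Res_*-\delta$, which completes the proof of Eq.~(\ref{Poly}).

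\section{Comparison with the literature and an independent check}\label{Compare}

For horizontal walls, Eq.~(\ref{Radii}) gives $p_\pm=R_\pm$, and Eq.~(\ref{lambda}) reduces to
\begin{align}
\lambda=\mu_0=\frac2\pi\left[\Big(\frac{R_+}{R_-}+\frac{R_-}{R_+}\Big)\artanh q-\ln\frac{4q}{1-q^2}\right].
\end{align}
A step corresponds to $q=\nu$, and a thin wall to $q=\tan^2(\pi\nu/4)$. We recover the coefficients of Ref.~\onlinecite{mgd}, in particular $\mu_c(\nu)=-(4/\pi)\ln\sin(\pi\nu/2)$ for the wall.

The curvature term can be checked independently. Place a thin wall in a plane of mirror symmetry of a smooth channel. This plane is an equipotential of the unobstructed flow. The complex potential of that flow therefore maps the problem onto a straight strip containing a wall of relative opening $\psi(0,R_0)$, and $\mu=\mu_c(\psi(0,R_0))$. Solving Laplace's equation perturbatively from $\psi\simeq y/R$ gives $\psi(0,R_0)\simeq\nu-RR''\nu(1-\nu^2)/6$. Hence
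\begin{align}
\mu\simeq\mu_c(\nu)+\frac{RR''}{3}\nu(1-\nu^2)\cot\frac{\pi\nu}2,
\end{align}
in agreement with Eqs.~(\ref{Fourth}) and (\ref{Iwall}).

Finally, consider the ratchet $R=\varepsilon(1/4+x)$, $0<x<1$, studied in Ref.~\onlinecite{mgd}. Evaluating Eqs.~(\ref{Second}) and (\ref{Istep}) at $\nu=1/5$ gives, with rounded coefficients,
\begin{align}
\Res=\frac{\ln5}{\varepsilon}+0.787+(0.536-0.344)\,\varepsilon+\Or(\varepsilon^2).
\end{align}
The number $0.536=(\ln5)/3$ is the smooth-channel term, and $-0.344$ comes from the coupling of the step to the slope. Adding only the smooth correction to Eq.~(\ref{MGD}) would overestimate this order by a factor of almost three. To all orders, $\Res=\ln5/\arctan\varepsilon+\lambda$. Since $\Res\ge(\ln5)/\varepsilon$ by Eq.~(\ref{Esplit}), the bound (\ref{Poly}) guarantees a relative error on $\Res$ below $4\times10^{-4}$ for a wall inclined at $30^\circ$. It is still below $3\%$ at $45^\circ$, where $\varepsilon=1$.

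\section{Effective trapping rates}\label{Rates}

In the one-dimensional description \cite{bbz,kp10}, a density $P(x)$ carries the flux $-D(x)R\,\partial_x(P/R)$ within the pieces and $\kappa_-P_--\kappa_+P_+$ across a discontinuity. Detailed balance requires $\kappa_+R_+=\kappa_-R_-$. Adding resistances in series, this model gives Eq.~(\ref{defr}) with
\begin{align}
\Res=\int_0^L\frac{D_0\,dx}{D(x)R}+\sum_i\Big[\frac{D_0}{\kappa_\pm R_\pm}\Big]_i.
\end{align}
We choose the coefficient of Kalinay and Percus \cite{kp06}, $D(x)=D_0\arctan(R')/R'$. For a piecewise linear channel, the rates
\begin{align}
\kappa_\pm=\frac{D_0}{R_\pm\lambda}
\end{align}
then reproduce $D_e$ to exponential accuracy. For curved walls, replacing $\lambda$ by the bracket in Eq.~(\ref{Fourth}) reproduces $D_e$ up to $\Or(\varepsilon^4)$. The rates of Ref.~\onlinecite{mgd} are the leading terms of these expressions. For a kink, $\lambda$ can be negative, in which case the jump condition cannot be interpreted as trapping.

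\section{Conclusion}

We have obtained the complete small-width expansion of the effective diffusivity in periodic channels with discontinuous profiles, in any dimension and with control of the error for arbitrarily small openings. For symmetric two-dimensional channels, the result is explicit through order $\varepsilon^3$ for general profiles, and to all orders for piecewise linear ones. In other geometries the coefficients are determined by the $\varepsilon$-independent problems (\ref{Rec}), which we have not solved in closed form. There, Eq.~(\ref{Had}) shows that the flat-junction solution needed at order $\varepsilon$ also gives the contribution of the discontinuity at order $\varepsilon^2$. The series (\ref{All}) is asymptotic, and we make no claim about its convergence.

\appendix

\section{Proof of the decay estimate}\label{AppDecay}

Currents are understood in the weak sense: $u$ is locally square integrable, and $\int u\cdot\nabla v=0$ for all $v\in H^1$ of bounded support. The sections form a compact family of connected domains, so they share a Poincar\'e inequality
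\begin{align}
\int_\omega(\varphi-\bar\varphi)^2dy\le C_P^2\int_\omega|\nabla_y\varphi|^2dy,
\end{align}
where $\bar\varphi(s)$ is the average over the section. The constant $C_P$ does not involve the openings.

Let the eigenvalues of $M$ lie in $[1/\Lambda,\Lambda]$, and write $Mu=\nabla\varphi+g$. Set $\chi=e^{-\gamma|s-s_0|}$ and $\chi_T=\max(\chi-e^{-\gamma T},0)$. Taking $v=\chi_T^2\varphi$ and using that $u$ has zero flux, we find
\begin{align}
\int\chi_T^2\,u\cdot Mu=\int\chi_T^2\,u\cdot g-2\int\chi_T\chi_T'\,(u\cdot\mathbf e)(\varphi-\bar\varphi).
\end{align}
In $W$ we have $\chi_T\le\chi$ and $|\chi_T'|=\gamma\chi$. The Cauchy-Schwarz and Poincar\'e inequalities then give
\begin{align}
\|\chi_Tu\|_W\le\Lambda(1+2C_P\gamma)\|\chi g\|_W+2C_P\Lambda^2\gamma\|\chi u\|_W.
\end{align}
We also have $\|\chi u\|_W\le\|\chi_Tu\|_W+e^{-\gamma T}\|u\|_W$. Choosing $\gamma=1/(4C_P\Lambda^2)$ proves Eq.~(\ref{Decay}).

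Property (b) is the case $M=1$, $g=0$. The bound and the uniqueness in (a) follow by letting $T\to\infty$. For existence, first let $g$ have bounded support. Minimize $\int(\frac12u\cdot Mu-g\cdot u)$ over square-integrable currents, whose flux is necessarily zero. At the minimum, $Mu-g$ is orthogonal to all such currents and is therefore a gradient. For general $g$ we truncate, and Eq.~(\ref{Decay}) shows that the solutions converge locally as the truncation is removed.

\section{Calculation of $\rho_2$}\label{AppRho}

Write $\Psi(\varepsilon s,y)=y+\varepsilon s\,b(y)+\cdots$, so that $M_1\mathbf e=(-s\nabla\cdot b,\,b)$. Let $v(y)$ solve $\nabla^2v=S'/S$ in $\omega$, with $n\cdot\nabla v=b\cdot n$ on its boundary. Since $\int_\omega\nabla\cdot b=S'$, direct substitution shows that Eq.~(\ref{Rec}) is solved by
\begin{align}
j_1=S^{-1}\big(s(\nabla\cdot b-S'/S),\ \nabla v-b\big).
\end{align}
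At $s=0$ the physical current is thus $(\mathbf e+\varepsilon\nabla v)/S+\Or(\varepsilon^2)$. Equation (\ref{Esplit}) gives $\rho_2=S^{-2}\int_\omega|\nabla v|^2dy$. For the half-channel, $v=S'y^2/(2S)$ and $\rho_2=S'^2/(3S)$, which is Zwanzig's correction \cite{zwanzig}.

\section{Details on the conformal map}\label{AppSC}

The derivative (\ref{SC}) is positive on $\psi=0$. Along $\psi=1$, its argument takes successively the values $-\pi\alpha_-$, $-\pi/2$, $\pi/2$ and $\pi\alpha_+$. These are the directions of the left wall, of the two faces of the partition, and of the right wall. The corners lie at $e^{\pi\varphi}=q$ and $1/q$, which fixes the origin of $w$, and the tip lies at $e^{\pi\varphi}=p_-/p_+$.

On the right wall, set $t=e^{-\pi\varphi}/q\in(0,1)$ and $\alpha=\alpha_+$. Then $|dz/dw|=p_+t^{-\alpha}G(t)$, where
\begin{align}
G(t)=\Big(1-q\frac{p_-}{p_+}t\Big)(1-t)^{\alpha-\frac12}(1-q^2t)^{\alpha_--\frac12}=\sum_{k\ge0}G_kt^k.
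\end{align}
For $\varphi>-(\ln q)/\pi$, we integrate Eq.~(\ref{SC}) term by term in powers of $e^{-\pi w}$. The constant of integration is real because $z$ is real on the axis. The height of the wall is therefore
\begin{align}
R(t)=p_+\frac{\sin\pi\alpha}{\pi\alpha}\,t^{-\alpha}\sum_{k\ge0}\frac{\alpha\,G_kt^k}{\alpha-k}.\label{Rt}
\end{align}
As $t\to1$, the sum tends to
\begin{align}
h_+=1-\alpha\int_0^1t^{-\alpha-1}[G(t)-1]\,dt,
\end{align}
which gives Eq.~(\ref{Radii}). For $\alpha<0$, we have $h_+=-\alpha\int_0^1t^{-\alpha-1}G\,dt$. This is a sum of two Euler integrals, which yields Eq.~(\ref{h}), and the result extends to $|\alpha|<1/2$ by analyticity. For a kink, $G=(1-t)^{\alpha_++\alpha_-}$, and a Beta integral yields Eq.~(\ref{hkink}).

As $t\to0$, Eq.~(\ref{Rt}) gives $R/R_+\sim t^{-\alpha}/h_+$. Since $\int_0^xr\,dx=\ln(R/R_+)/(\pi\alpha)$,
\begin{align}
\varphi-\int_0^xr\,dx\longrightarrow-\frac{\ln q}{\pi}+\frac{\ln h_+}{\pi\alpha}.
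\end{align}
Adding the mirror expression for the left wall gives Eq.~(\ref{lambda}). Finally, Eq.~(\ref{Open}) is the length of the right face of the partition. Conversely, admissible parameters that satisfy Eqs.~(\ref{Radii}) and (\ref{Open}) trace the prescribed boundary once. By the argument principle they define the conformal map, so they are unique.

\section{Calculation of the integrals $I_m$}\label{AppI}

For horizontal walls, $U=1/G$ and $d\sigma=-G\,dt/(\pi t)$. We set $\tau^2=(1-t)/(1-q^2t)$ and $H=1-qf+q(f-q)\tau^2$. Then
\begin{align}
U=\frac{(1-q^2)\tau}{H},\qquad d\sigma=\frac2\pi\frac{H\,d\tau}{(1-\tau^2)(1-q^2\tau^2)},\qquad\sigma=\frac2\pi(\artanh\tau-f\artanh q\tau).\label{Usigma}
\end{align}
Decomposing $(U^2-1)\,d\sigma/d\tau$ into partial fractions in $\tau^2$ gives Eq.~(\ref{Im}). The same substitution, with imaginary $\tau$, turns Eq.~(\ref{Open}) into
\begin{align}
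R_0=\frac2\pi\sum_\pm R_\pm\arctan\sqrt{\frac{q(R_\mp-qR_\pm)}{R_\pm-qR_\mp}}.
\end{align}
This determines $q$ for horizontal walls. It gives $q=\nu$ for a step and $q=\tan^2(\pi\nu/4)$ for a thin wall.

For a step, $f=1/\nu$ on the narrow side and $f=\nu$ on the wide side. In both cases the second fraction in Eq.~(\ref{Im}) vanishes. For $m=1$, the only non-elementary integral is
\begin{align}
J=\int_0^1\frac{\nu\artanh\tau}{1-\nu^2\tau^2}\,d\tau=\int_0^1\frac{\beta-\artanh\nu\tau}{1-\tau^2}\,d\tau.
\end{align}
Differentiating the second form gives $dJ/d\beta=\ln(2\cosh\beta)$. Integration from $J=0$ at $\beta=0$ leads to Eq.~(\ref{Istep}).

For a thin wall, $f=1$, and eliminating $\tau$ from Eq.~(\ref{Usigma}) gives
\begin{align}
U^2-1=-\frac{1+\cos\pi\nu}{\cosh\pi\sigma+\cos\pi\nu}=-2\cot\frac{\pi\nu}{2}\sum_{k\ge1}e^{-k\pi\sigma}\sin k\pi(1-\nu).
\end{align}
Integrating term by term, and using $\sum_kk^{-3}\sin k\pi(1-\nu)=\pi^3\nu(1-\nu^2)/12$, we obtain Eq.~(\ref{Iwall}).

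\end{document}
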